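\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[CB with type dependent immigration]{Type dependent immigration and the total mass of a continuous state branching process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abraham and Delmas showed that a continuous state branching process fed by an immigration proportional to its own size is again a branching process, provided the mechanisms are conservative and are the same for all generations of mutants. We give a necessary and sufficient condition for this conclusion, on an arbitrary standard Borel space of types, with no conservativity, moment or uniform boundedness assumption: all types must have the same total branching mechanism, and an explicit jump process must not explode. When the type is the number of mutations, the second condition is the divergence of a series, and both conditions are forced by the marginals of the total size for a single initial state. For finitely many types, one initial state is always enough exactly when the branching mechanism has infinite variation. Finally, we prove that immigration, allowed to jump together with the parent population, can change $\psi^0$ into $\psi$ if and only if $(\psi^0-\psi)(\lambda)/\lambda$ is completely monotone, and that otherwise no monotone coupling exists.
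\end{abstract}

\subjclass[2020]{60J80, 60J68, 60J25, 60E15.}

\maketitle

\section{Introduction}

Let $Y^0$ be the size of an Eve-population, modelled by a continuous state branching process (CB). It produces mutants, which produce further mutants, and so on. Write $Y^k$ for the size of the population carrying $k$ mutations. This population has a branching mechanism $\psi_k$, and it sends immigrants to $Y^{k+1}$ at a rate proportional to its size, with an immigration mechanism $\phi_k$. Abraham and Delmas \cite[Theorem 3.3]{ad} proved that $X=\sum_k Y^k$ is a CB with branching mechanism $\psi=\psi^0-\phi$, when $\psi_k=\psi^0$ and $\phi_k=\phi$ for all $k$ and both $\psi^0$ and $\psi$ are conservative.

Our aim is to find exactly when this conclusion holds. For arbitrary $\psi_k$ and $\phi_k\neq0$, we show that $X$ is a CB with branching mechanism $\psi$ if and only if
\begin{equation}\label{eq:intro}
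\psi_k-\phi_k=\psi\quad\text{for all $k$},\qquad\text{and}\qquad
\sum_{k\ge0}\frac1{\phi_k'(1)}=\infty,
\end{equation}
see Theorem \ref{th:cascade}. The process $X$ may explode, and the means $\phi_k'(0^+)$ may all be infinite.

We deduce this from a general criterion, Theorem \ref{th:main}. There the types lie in any standard Borel space, mutations may be reversible, and one birth event may produce several types. The total mass is a CB with a given mechanism, for every initial state, if and only if each type has this mechanism when all its offspring are counted, and a certain jump process on the types does not explode. We also obtain almost sure uniform convergence of the approximating populations, through the explosion time of $X$.

Two questions follow. First, if the total mass is a CB for just one initial state, must all types have the same total mechanism? For the model above, \eqref{eq:intro} says so. For general mutations among finitely many types, the answer is always positive exactly when $\psi$ has infinite variation, see Theorem \ref{th:finite}. This question is the analogue of weak lumpability for Markov chains \cite{ks}. Second, which changes of branching mechanism can immigration produce? In \cite{ad} the difference $\psi^0-\psi$ is a Bernstein function. With simultaneous births of clones and mutants, one reaches every $\psi$ whose CB stochastically dominates the CB with mechanism $\psi^0$, see Theorem \ref{th:range}.

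The construction of \cite{ad} has been developed in several directions. The dual pruning procedure is treated in \cite{adv,ad2}. Li \cite{li14} builds increasing families of CB by stochastic equations, for mechanisms with finite mean whose differences are Bernstein functions. Non-neutral mutations in a quadratic stationary model are studied in \cite{bd}. Multitype models with infinitely many types are non-local superprocesses, and are constructed in \cite{dgl,li,kp} under uniform bounds on the rates and first moments. For finitely many types no moment is needed, see \cite{dfs,cpu}, and see \cite{cl} on conservativity. In these bounded or finite settings, equality of the total mechanisms implies at once that $X$ is a CB, by uniqueness for the log-Laplace equation. This implication fails in general, as \eqref{eq:intro} shows. To our knowledge the equivalences proved here are new.

Some of our tools have precedents. Monotone approximation is the usual way to define superdiffusions with unbounded coefficients \cite{ep}. Our jump process is an exponentially tilted version of the chain that governs first moments in \cite{kp}. The comparison of tails and the quantile coupling of L\'evy measures in Section \ref{sec:range} are familiar for L\'evy processes \cite{br,cr}.

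Section \ref{sec:prelim} collects known facts. Section \ref{sec:main} contains the construction and the general criterion. Sections \ref{sec:cascade} and \ref{sec:finite} deal with a single initial state, and Section \ref{sec:range} with the reachable mechanisms.

\section{CB, jump processes and multitype CB}
\label{sec:prelim}

\subsection{CB}
A branching mechanism is a function
\begin{equation}\label{eq:psi}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\pi(d\ell)
\left[\e^{-\lambda\ell}-1+\lambda\ell\ind_{\{\ell\le1\}}\right],\qquad\lambda\ge0,
\end{equation}
with $\alpha\in\R$, $\beta\ge0$ and $\int(1\wedge\ell^2)\,\pi(d\ell)<\infty$. It has \emph{infinite variation} if $\psi'(\lambda)\to\infty$ as $\lambda\to\infty$, that is, if $\beta>0$ or $\int_{(0,1]}\ell\,\pi(d\ell)=\infty$.

For $\lambda>0$, the equation $\partial_tu=-\psi(u)$, $u(0,\lambda)=\lambda$, has a unique solution, and it stays in $(0,\infty)$. A CB$(\psi)$ is a Markov process $Z$ on $[0,\infty]$ with
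\[
\E_x[\e^{-\lambda Z_t}]=\e^{-xu(t,\lambda)},\qquad \lambda>0,
\]
where $\e^{-\infty}=0$. It is Feller on the compact space $[0,\infty]$, so it has a c\`adl\`ag version. It is conservative, meaning finite at all times, if and only if $\int_{0+}d\lambda/|\psi(\lambda)|=\infty$. See \cite{kw,grey}.

\subsection{Jump processes}
Let $E$ be a standard Borel space and $M(E)$ the set of finite measures on $E$. We write $\la z,f\ra=\int f\,dz$ and $|z|=z(E)$. Constants are identified with constant functions, and $\|\cdot\|$ is the supremum norm.

Given a finite kernel $q$ on $E$, set $Qf(y)=\int q(y,dy')(f(y')-f(y))$. Let $\xi$ be the minimal jump process with rates $q$, with law ${\rm P}_y$ when started at $y$. Let $T_k\in(0,\infty]$ be its jump times and $\zeta=\lim_k T_k$. We call $q$ \emph{non-explosive} if ${\rm P}_y(\zeta=\infty)=1$ for all $y$. We shall use the following form of Dynkin's formula.

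\begin{lem}\label{lem:dynkin}
Let $q$ be non-explosive. Let $d,g$ be bounded measurable functions on $[0,T]\times E$ such that $d_t=d_0+\int_0^t(Qd_s+g_s)\,ds$ pointwise. Then
\[
d_t(y)={\rm E}_y\Big[d_0(\xi_t)+\int_0^tg_{t-s}(\xi_s)\,ds\Big].
\]
\end{lem}

\begin{proof}
Variation of constants, with the factor $\e^{-q(y,E)t}$, gives
\[
d_t(y)={\rm E}_y\Big[d_{t-t\wedge T_k}(\xi_{t\wedge T_k})+\int_0^{t\wedge T_k}g_{t-s}(\xi_s)\,ds\Big]
\]
for $k=1$. The strong Markov property extends this to all $k$. Let $k\to\infty$.
\end{proof}

\subsection{Multitype CB}
A \emph{multitype mechanism} is given, for $y\in E$ and bounded measurable $f\ge0$, by
\begin{multline}\label{eq:Psi}
\Psi(y,f)=\alpha(y)f(y)+\beta(y)f(y)^2-\la a_y,f\ra\\
+\int\Pi_y(dz)\left[\e^{-\la z,f\ra}-1+f(y)z(\{y\})\ind_{\{|z|\le1\}}\right].
\end{multline}
Here $\alpha$ and $\beta\ge0$ are measurable, $a$ is a kernel on $E$ with $a_y(\{y\})=0$, and $\Pi$ is a kernel from $E$ to $M(E)\setminus\{0\}$. We only require that, for each $y$,
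\[
c(y)=|\alpha(y)|+\beta(y)+|a_y|+\int\Pi_y(dz)\;1\wedge\big(|z|^2+z(E\setminus\{y\})\big)<\infty .
\]
Thus $a_y$ is the continuous flow of mutants from a unit mass of type $y$, and $\Pi_y$ is the intensity of its macroscopic birth events. Notice that
\begin{equation}\label{eq:mono}
f\le\tilde f\ \text{ and }\ f(y)=\tilde f(y)\quad\Longrightarrow\quad\Psi(y,f)\ge\Psi(y,\tilde f).
\end{equation}

The next result is \cite[Theorem 2.21]{li} for a constant spatial motion; see also \cite[Section 2]{li14}.

\begin{prop}\label{prop:li}
Assume that $c$ is bounded and that all the $\Pi_y$ are carried by $\{|z|\le n\}$ for some $n$. For each bounded measurable $f\ge0$, the equation
\begin{equation}\label{eq:V}
V_tf(y)+\int_0^t\Psi(y,V_sf)\,ds=f(y)
\end{equation}
has a unique non-negative solution that is bounded on every $[0,T]\times E$. There is a Markov process $Y$ on $M(E)$ with $\E_\eta[\e^{-\la Y_t,f\ra}]=\e^{-\la\eta,V_tf\ra}$.
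\end{prop}

\section{Type dependent immigration}
\label{sec:main}

\subsection{Construction by successive immigrations}
Let $\Psi$ be any multitype mechanism. For $n\ge1$, set $E_n=\{c\le n\}$, and let $\Psi^{(n)}$ be obtained by restricting each $\Pi_y$ to $\{|z|\le n\}$. Then $\Psi^{(n)}\ge\Psi$. By Proposition \ref{prop:li} on $E_n$, we can define $V^{(n)}_tf$ as the function that vanishes outside $E_n$ and solves
\begin{equation}\label{eq:Vn}
V^{(n)}_tf(y)+\int_0^t\Psi^{(n)}(y,V^{(n)}_sf)\,ds=f(y),\qquad y\in E_n.
\end{equation}

To couple the corresponding processes, we split the population into layers, each fed by immigration from the previous ones. Let $n(y)=\min\{n\ge 1;\,y\in E_n\}$ and $\hat E_k=\{(y,m);\ n(y)\le m\le k\}$. For a function $g$ on $\hat E_k$, extended by $0$, put $g^m(y)=g(y,m\vee n(y))$. Define $\hat\Psi((y,m),g)$ as the right-hand side of \eqref{eq:Psi} with $f=g^{m\vee\lceil|z|\rceil}$ in the exponential and $f=g^m$ elsewhere. In words, offspring go to the lowest layer allowed by their parent's layer, their own type and the size of the birth event.

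Events with $|z|>k$ do not contribute to $\hat\Psi$, so Proposition \ref{prop:li} gives a process on $\hat E_k$. Given $\eta\in M(E)$, we start it from the image of $\eta|_{E_k}$ under $y\mapsto(y,n(y))$. If $g$ vanishes outside $\hat E_k$, then $\hat\Psi((y,m),g)=0$ for $m>k$. By uniqueness in \eqref{eq:V}, these processes are therefore consistent in $k$, and Kolmogorov's theorem defines all the layers under one probability $\P_\eta$. Let $(\cf_t)$ be their completed filtration, and let $Y^{(n)}_t\in M(E_n)$ be the sum of the first $n$ layers.

If $f$ vanishes outside $E_n$ and $g(y,m)=f(y)\ind_{\{m\le n\}}$, then $\hat\Psi((y,m),g)=\Psi^{(n)}(y,f)\ind_{\{m\le n\}}$. Using uniqueness again, we get
\begin{equation}\label{eq:markov-n}
\E_\eta\big[\e^{-\la Y^{(n)}_{t+s},f\ra}\,\big|\,\cf_t\big]=\e^{-\la Y^{(n)}_t,V^{(n)}_sf\ra}.
\end{equation}
The total mass $X^{(n)}=|Y^{(n)}|$ is right-continuous in probability. Since $-\Psi^{(n)}(y,f)\le C_n\|f\|$ on $E_n$, we have $V^{(n)}_t\lambda\le\lambda\e^{C_nt}$, and $\e^{-C_nt}X^{(n)}_t$ is a supermartingale. We may thus take $X^{(n)}$ c\`adl\`ag.

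The measures $Y^{(n)}_t$ increase with $n$, hence so do the functions $V^{(n)}_tf$. Denote the limits, possibly infinite, by $Y_t$ and $V_tf$. The \emph{total mass process} is $X_t=\lim_nX^{(n)}_t$. Monotone convergence gives
\begin{equation}\label{eq:markov}
\E_\eta\big[\e^{-\la Y_{t+s},f\ra}\,\big|\,\cf_t\big]=\e^{-\la Y_t,V_sf\ra}.
\end{equation}

\begin{rem}\label{rem:eq}
If $Vf$ is bounded on $[0,T]\times E$, then it solves \eqref{eq:V} there, by dominated convergence in \eqref{eq:Vn}. This is always so when $E$ is finite, because then $-\Psi^{(n)}(y,f)\le C(1+\|f\|)$. Moreover, \eqref{eq:mono} gives $\Psi(y,f)\le C_Kf(y)$ for $f\le K$ in that case. Hence, for finite $E$ and $f\in(0,\infty)^E$, $V_tf$ is the flow of the smooth vector field $-\Psi$ on $(0,\infty)^E$.
\end{rem}

We check in Section \ref{sec:cascade} that this construction contains the one of \cite{ad}.

\subsection{Law of the total mass process}
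We say that $\Psi$ is \emph{$\psi$-balanced} if $\Psi(y,\lambda)=\psi(\lambda)$ for all $y\in E$ and all constants $\lambda>0$. The \emph{mutation kernel} of $\Psi$ is
\begin{equation}\label{eq:q}
q(y,A)=a_y(A)+\int\Pi_y(dz)\,\e^{-|z|}\,z(A\setminus\{y\}).
\end{equation}
It satisfies $q(y,E)\le c(y)$. The next Lemma shows that, in the balanced case, all the unboundedness of $\Psi$ is carried by the generator $Q$ of this kernel.

\begin{lem}\label{lem:N}
Let $\Psi$ be $\psi$-balanced and set $N(y,f)=\Psi(y,f)+Qf(y)$. For $0<\varepsilon<K$ there are finite constants $M$ and $L$ such that, for all $y$,
\begin{align*}
|N(y,f)|&\le M&&\text{if }0\le f\le K,\\
|N(y,f)-N(y,\tilde f)|&\le L\|f-\tilde f\|&&\text{if }\varepsilon\le f,\tilde f\le K.
\end{align*}
\end{lem}

\begin{proof}
From \eqref{eq:Psi} and \eqref{eq:q},
\[
N(y,f)=b(y)f(y)+\beta(y)f(y)^2+\int\Pi_y(dz)\left[\e^{-\la z,f\ra}-1+\e^{-|z|}\la z,f\ra\right],
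\]
where $b(y)=\alpha(y)-|a_y|+\int\Pi_y(dz)\,[z(\{y\})\ind_{\{|z|\le1\}}-|z|\e^{-|z|}]$. Now $N(y,\lambda)=\psi(\lambda)$. By uniqueness in the L\'evy--Khintchine formula, $b$ and $\beta$ are constant, and the image of $\Pi_y$ under $z\mapsto|z|$ is $\pi$.

For $0\le f\le K$ the integrand in $N$ is at most $C(1\wedge|z|^2)$ in absolute value, which gives $M$. On $[\varepsilon|z|,K|z|]$, the derivative of $r\mapsto\e^{-r}+\e^{-|z|}r$ is bounded in absolute value both by $(1+K)|z|$ and by $\e^{-(\varepsilon\wedge1)|z|}$. So the integrands for $f$ and $\tilde f$ differ by at most $C(1\wedge|z|^2)\|f-\tilde f\|$, which gives $L$.
\end{proof}

\begin{theo}\label{th:main}
Let $\Psi$ be a multitype mechanism and $\psi$ a branching mechanism. The following are equivalent.
\begin{itemize}
\item[(i)] For every $\eta\in M(E)$, the process $X$ is a CB$(\psi)$ under $\P_\eta$.
\item[(ii)] There is $t_0>0$ such that $V_t\lambda(y)=u(t,\lambda)$ for all $t\le t_0$, $\lambda>0$ and $y\in E$.
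\item[(iii)] $\Psi$ is $\psi$-balanced and its mutation kernel is non-explosive.
\end{itemize}
In this case $X$ is Markov with respect to $(\cf_t)$. Almost surely it is c\`adl\`ag in $[0,\infty]$ and, for every $T$,
\begin{equation}\label{eq:unif}
\lim_{n\to\infty}\ \sup_{t\le T}\big|\e^{-X^{(n)}_t}-\e^{-X_t}\big|=0.
\end{equation}
\end{theo}

\begin{proof}
Taking $\eta=\delta_y$ shows that (i) implies (ii).

\medskip\noindent\emph{(ii) implies (iii).}
By Remark \ref{rem:eq}, the function $u(\cdot,\lambda)$ solves \eqref{eq:V} on $[0,t_0]$. Differentiating at $t=0$ gives $\Psi(y,\lambda)=\psi(\lambda)$.

Let $v=V^{(n)}1$. On $[0,t_0]$ we have $v\le K=\max_{t\le t_0}u(t,1)$. For $y\in E_n$, set
\[
g_s(y)=-\Psi^{(n)}(y,v_s)-Qv_s(y)\le-N(y,v_s)\le M,
\]
and set $g=0$ outside $E_n$. Apply Lemma \ref{lem:dynkin} to the bounded kernel $\ind_{E_n}(y)q(y,\cdot)$, which governs $\xi$ stopped on leaving $E_n$. Since $v_0=\ind_{E_n}$, we get $v_t(y)\le{\rm P}_y(\zeta>t)+Mt$. Letting $n\to\infty$ yields
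\[
{\rm P}_y(\zeta>t)\ge u(t,1)-Mt,\qquad y\in E,\ t\le t_0 .
\]
The right-hand side exceeds $1/2$ for some small $t>0$. Hence $h(y)={\rm E}_y[\e^{-\zeta}]$ satisfies $\|h\|<1$. By the strong Markov property, $h(y)\le\|h\|\,{\rm E}_y[\e^{-T_k}]$, and this bound tends to $\|h\|h(y)$. So $h=0$ and $q$ is non-explosive.

\medskip\noindent\emph{(iii) implies (i).}
Fix $\lambda,T>0$ and write $u_t=u(t,\lambda)$. Choose $\varepsilon,K>0$ with $2\varepsilon\le u_t\le K$ on $[0,T]$.

We first prove $V_t\lambda\le u_t$. Let $v=V^{(n)}\lambda$ and $D(t)=\|(v_t-u_t)^+\|$. If $v_t(y)>u_t$, then $y\in E_n$. Using $\Psi^{(n)}\ge\Psi$, \eqref{eq:mono} and Lemma \ref{lem:N}, we get at such a point
\[
\partial_t(v_t(y)-u_t)\le\Psi(y,u_t)-\Psi(y,v_t\vee u_t)\le(2n+L_n)D(t),
\]
where $L_n$ is finite because $v$ is bounded on $[0,T]\times E$. Thus $D(t)\le(2n+L_n)\int_0^tD(s)\,ds$, and $D=0$ by Gronwall's lemma. Letting $n\to\infty$ gives $V_t\lambda\le u_t$.

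In particular $V\lambda$ solves \eqref{eq:V}. The difference $d_t=u_t-V_t\lambda$ satisfies
\[
d_t=\int_0^t(Qd_s+g_s)\,ds,\qquad g_s=N(\cdot,V_s\lambda)-N(\cdot,u_s),\qquad\|g_s\|\le2M .
\]
Choose $\delta>0$ with $2M\delta\le\varepsilon$ and $L\delta\le1/2$. Suppose $d_{t_1}=0$ and let $I=[t_1,(t_1+\delta)\wedge T]$. Lemma \ref{lem:dynkin} gives
\begin{equation}\label{eq:boot}
\sup_{t\in I}\|d_t\|\le\delta\sup_{t\in I}\|g_t\|.
\end{equation}
The right-hand side is at most $\varepsilon$, so $V_t\lambda\ge\varepsilon$ on $I$. This keeps $V\lambda$ away from $0$, where $N$ need not be Lipschitz. Therefore $\|g_t\|\le L\|d_t\|$ on $I$, and \eqref{eq:boot} forces $d=0$ on $I$. After finitely many steps, $d=0$ on $[0,T]$.

Now \eqref{eq:markov} reads $\E_\eta[\e^{-\lambda X_{t+s}}|\cf_t]=\e^{-u(s,\lambda)X_t}$, including on $\{X_t=\infty\}$. This proves (i) and the Markov property.

\medskip\noindent\emph{Paths.}
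Let $\tilde X$ be a c\`adl\`ag version of $X$. By right-continuity, a.s.\ $X^{(n)}\le X^{(n+1)}\le\tilde X$ at all times. Set $w(t)=u(T-t,1)$. On $[0,T]$, $\e^{-w(t)\tilde X_t}$ is a martingale. By \eqref{eq:markov-n} and $V^{(n)}_s\lambda\le u(s,\lambda)$, the process $\e^{-w(t)X^{(n)}_t}$ is a submartingale. Doob's inequality for their difference gives, for $r>0$,
\[
\P_\eta\Big(\sup_{t\le T}\big(\e^{-w(t)X^{(n)}_t}-\e^{-w(t)\tilde X_t}\big)>r\Big)\le\frac1r\,\E_\eta\big[\e^{-X^{(n)}_T}-\e^{-X_T}\big]\longrightarrow0 .
\]
The supremum decreases with $n$, so it tends to $0$ a.s. As $w$ stays in a compact subset of $(0,\infty)$, $\e^{-X^{(n)}}$ converges to $\e^{-\tilde X}$ uniformly on $[0,T]$. Hence $X$ and $\tilde X$ are indistinguishable, and \eqref{eq:unif} holds.
\end{proof}

\section{Cascades of mutations}
\label{sec:cascade}

We call $\Psi$ a \emph{cascade} if $E=\N$, $a_k=\bar\alpha_k\delta_{k+1}$, and $\Pi_k$ is carried by the measures $\ell\delta_k+r\delta_{k+1}$. Then
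\[
\Psi(k,f)=\psi_k(f(k))-\Phi_k(f(k),f(k+1)),
\]
where $\psi_k(\lambda)=\Psi(k,\lambda\ind_{\{k\}})$ is a branching mechanism and
\[
\Phi_k(\lambda,\mu)=\bar\alpha_k\mu+\int_{\{r>0\}}\Pi_k(d\ell,dr)\,\e^{-\lambda\ell}(1-\e^{-\mu r}).
\]
The mutation kernel is that of a pure birth process with rates $q_k=\partial_\mu\Phi_k(1,1)$. It is non-explosive if and only if $\sum_{k\ge m}1/q_k=\infty$ for all $m$. We start from $\eta=x\delta_0$ with $x>0$, and write $Y^k_t=Y_t(\{k\})$.

If $\Pi_k$ is carried by the two axes, then $\Phi_k(\lambda,\mu)=\phi_k(\mu)$ is an arbitrary immigration mechanism,
\[
\phi_k(\mu)=\bar\alpha_k\mu+\int_{(0,\infty)}\nu_k(dr)(1-\e^{-\mu r}),\qquad\int(1\wedge r)\,\nu_k(dr)<\infty,
\]
and $q_k=\phi_k'(1)$. Let $f$ be positive on $\{0,\dots,m\}$ and zero elsewhere. As in Remark \ref{rem:eq}, $v_k=Vf(k)$ is the unique positive solution of $v_k'=-\psi_k(v_k)+\phi_k(v_{k+1})$, $k\le m$, with $v_{m+1}=0$ and initial value $f$. In the setting of \cite{ad}, these are the equations of \cite[Lemma 3.1]{ad}. By \eqref{eq:markov}, our $(Y^k)$ then has the same finite-dimensional marginals as the sequence built there.

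Constant rates do not explode, so Theorem \ref{th:main} removes both hypotheses of \cite[Theorem 3.3]{ad}.

\begin{cor}\label{cor:ad}
Let $\psi^0$ be any branching mechanism and $\phi$ any immigration mechanism. If $\psi_k=\psi^0$ and $\phi_k=\phi$ for all $k$, then $X$ is a CB$(\psi^0-\phi)$.
\end{cor}

For instance, if $\psi^0(\lambda)=\lambda^2$ and $\phi(\lambda)=\sqrt\lambda$, each $Y^k$ stays finite, while their sum is an explosive CB.

For cascades, the converse in Theorem \ref{th:main} needs only one initial state.

\begin{theo}\label{th:cascade}
Consider a cascade with $q_k>0$ for all $k$, started from $x\delta_0$ for a fixed $x>0$. Let $\psi$ be a branching mechanism. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ is a CB$(\psi)$.
\item[(ii)] There is $t_0>0$ such that $\E[\e^{-\lambda X_t}]=\e^{-xu(t,\lambda)}$ for all $t\le t_0$ and $\lambda>0$.
\item[(iii)] $\psi_k(\lambda)-\Phi_k(\lambda,\lambda)=\psi(\lambda)$ for all $k$ and $\lambda$, and $\sum_k1/q_k=\infty$.
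\end{itemize}
\end{theo}

\begin{proof}
Set $v_k(t,\lambda)=V_t\lambda(k)$. Condition (ii) says that $v_0=u$ on $[0,t_0]\times(0,\infty)$. By Theorem \ref{th:main}, it is enough to show that $v_k=u$ on this set implies $v_{k+1}=u$ on it. Some care is needed, since $v_{k+1}$ is not known to be finite or continuous.

We claim that, whenever $v_j(\cdot,\lambda)$ is bounded on $[0,t_0]$,
\begin{equation}\label{eq:vj}
v_j(t,\lambda)+\int_0^t\psi_j(v_j(s,\lambda))\,ds=\lambda+\int_0^t\Phi_j\big(v_j(s,\lambda),v_{j+1}(s,\lambda)\big)\,ds,\qquad t\le t_0.
\end{equation}
Let $n\to\infty$ in \eqref{eq:Vn}. The left-hand side of \eqref{eq:vj} is obtained by dominated convergence, and the term in $\bar\alpha_j$ by monotone convergence. In the remaining integral against $ds\,\Pi_j(d\ell,dr)$, the integrands converge pointwise, and the limit is integrable by Fatou's lemma. On $\{\ell\le1\}$ they are bounded by a constant times their limit. On $\{\ell>1\}$, which has finite measure, they are bounded by $1$. This proves the claim.

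Assume $v_k=u$. By \eqref{eq:vj}, there is a set $S\subset[0,t_0]$ of full measure such that
\begin{equation}\label{eq:implicit}
\Phi_k\big(u(t,\lambda),v_{k+1}(t,\lambda)\big)=(\psi_k-\psi)(u(t,\lambda))
\end{equation}
for $t\in S$ and rational $\lambda>0$.

Suppose that $v_{k+1}(t,\lambda)=\infty$ for some $t\in S$ and some $\lambda>0$. Then $X_t=\infty$ a.s.\ under $\P_{\delta_{k+1}}$, so $v_{k+1}(t,\cdot)$ is identically infinite. By \eqref{eq:implicit}, $\bar\alpha_k=0$, $\Pi_k(r>0)<\infty$, and
\[
\int_{\{r>0\}}\Pi_k(d\ell,dr)\,\e^{-\theta\ell}=(\psi_k-\psi)(\theta)
\]
for $\theta$ in a dense subset of an interval. By analyticity this holds for all $\theta>0$. Letting $\theta\to0$ gives $\Pi_k(r>0)=0$, which contradicts $q_k>0$.

So, for $t\in S$, the function $v_{k+1}(t,\cdot)$ is finite and continuous on $(0,\infty)$, and \eqref{eq:implicit} holds for all $\lambda>0$. As $\Phi_k(\theta,\cdot)$ is strictly increasing, we get
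\begin{equation}\label{eq:G}
v_{k+1}(t,\lambda)=G(u(t,\lambda)),\qquad t\in S,\ \lambda>0,
\end{equation}
where $G(\theta)$ is the unique root $\mu$ of $\Phi_k(\theta,\mu)=(\psi_k-\psi)(\theta)$. The map $u(t,\cdot)$ is a homeomorphism onto an open interval, and these intervals exhaust $(0,\infty)$ as $t\to0$. Hence $G$ is defined and continuous on $(0,\infty)$.

The function $v_{k+1}(\cdot,\lambda)$ is lower semicontinuous, as an increasing limit of continuous functions. Since $S$ is dense, it is at most $G(u(\cdot,\lambda))$ on $[0,t_0]$, hence bounded. By \eqref{eq:vj} with $j=k+1$ it is continuous, so \eqref{eq:G} holds for all $t\le t_0$. At $t=0$ this gives $G(\lambda)=\lambda$. Thus $v_{k+1}=u$.
\end{proof}

\begin{rem}
Take $\phi_k(\lambda)=(k+1)^\gamma\lambda$ and $\psi_k=\psi+\phi_k$. This cascade is $\psi$-balanced for every $\gamma$, but $X$ is a CB if and only if $\gamma\le1$.
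\end{rem}

\section{Finitely many types and one initial state}
\label{sec:finite}

When a type has several kinds of mutants, their differences may cancel in the law of the total mass. For finite $E$ we determine the mechanisms $\psi$ for which this can happen. A type is \emph{accessible from $\eta$} if the jump process with kernel \eqref{eq:q} can reach it from the support of $\eta$.

\begin{theo}\label{th:finite}
Let $\psi$ be a branching mechanism.
\begin{itemize}
\item[(i)] Assume $\psi$ has infinite variation. Let $E$ be finite, with every type accessible from $\eta$. If $X$ has the finite-dimensional marginals of a CB$(\psi)$ under $\P_\eta$, then $\Psi$ is $\psi$-balanced.
\item[(ii)] For every $\psi$ with finite variation, this conclusion fails for some mechanism on $E=\{0,1,2\}$ with $\eta=\delta_0$.
\end{itemize}
\end{theo}

\begin{proof}[Proof of (i)]
We view $\Psi(f)=\Psi(\cdot,f)$ as a vector of $\R^E$, with Jacobian matrix $\nabla\Psi(f)$. For $\theta>0$, set $k_\theta=\Psi(\theta)-\psi(\theta)\in\R^E$. We derive two identities, and then let $\theta\to\infty$ in them.

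\medskip\noindent\emph{Step 1: two identities.}
Let $\cg_s=\sigma(X_r,\,r\le s)$. Let $\cm$ be the set of $d\in\R^E$ such that, for every $s\ge0$,
\[
\E_\eta\big[\e^{-\la Y_s,d\ra}\,\big|\,\cg_s\big]=1\quad\text{a.s. on }\{X_s<\infty\}.
\]
It contains $0$. Let $d\in\cm$ and $\theta>\|d\|$. We compute $\E_\eta[\e^{-\la Y_{s+t},\theta+d\ra}|\cg_s]$ in two ways, conditioning first on $\cf_s$ or first on $\cg_{s+t}$. This gives
\[
\E_\eta\big[\e^{-\la Y_s,V_t(\theta+d)\ra}\,\big|\,\cg_s\big]=\e^{-u(t,\theta)X_s},
\]
so that
\begin{equation}\label{eq:inv}
V_t(\theta+d)-u(t,\theta)\in\cm,\qquad t\ge0.
\end{equation}

Define a measure $\rho$ on $M(E)=\R_+^E$, with all exponential moments, by
\[
\int F\,d\rho=\int_0^\infty\e^{-s}\,\E_\eta\big[\e^{-X_s^2}F(Y_s);\,X_s<\infty\big]\,ds,
\]
and set
\begin{gather*}
J(d)=\int\e^{-\la z,d\ra}\rho(dz),\qquad p(d)=\int z\,\e^{-\la z,d\ra}\rho(dz),\\
H(\kappa,\tilde\kappa)=\int\la z,\kappa\ra\la z,\tilde\kappa\ra\,\rho(dz).
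\end{gather*}
Write $p=p(0)$. All its coordinates are positive. Indeed,
\[
\E_\eta[Y_s(\{j\})\e^{-X_s};\,X_s<\infty]=\e^{-\la\eta,V_s1\ra}\sum_i\eta(\{i\})A_s(i,j),
\]
where $A_s$ is the Jacobian of $V_s$ at $1$. It solves $A_s'=-\nabla\Psi(V_s1)A_s$ with $A_0={\rm Id}$. The off-diagonal entries of $-\nabla\Psi$ are non-negative, and positive exactly where those of $q$ are. So $A_s(i,j)>0$ for $s>0$ whenever $j$ can be reached from $i$.

The function $J$ equals $J(0)$ on $\cm$. Differentiating it along \eqref{eq:inv} at $t=0$ gives
\begin{equation}\label{eq:A}
\la p(d),\Psi(\theta+d)-\psi(\theta)\ra=0,\qquad d\in\cm,\ \theta>\|d\|.
\end{equation}
Let $\ct$ be the linear span of the vectors $k_\lambda$, $\lambda>0$. Taking $d=0$ shows that $\la p,\kappa\ra=0$ for $\kappa\in\ct$. Next take $d=V_t\lambda-u(t,\lambda)=-tk_\lambda+o(t)$ in \eqref{eq:A}, and differentiate at $t=0$. By linearity in $k_\lambda$, we obtain
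\begin{equation}\label{eq:B}
H(k_\theta,\kappa)=\la p,\nabla\Psi(\theta)\kappa\ra,\qquad\kappa\in\ct,\ \theta>0.
\end{equation}

\medskip\noindent\emph{Step 2: the kernel of $H$.}
Let $\cn$ be this kernel. Let $B$ be the set of types $i$ for which $\frac d{d\theta}\Psi(i,\theta)$ is bounded on $[1,\infty)$. We show that every $h\in\cn$ vanishes outside $B$.

The function $s\mapsto\E_\eta[\e^{-X_s}\la Y_s,h\ra^2;X_s<\infty]$ vanishes almost everywhere. It is continuous, being a second derivative of $f\mapsto\e^{-\la\eta,V_sf\ra}$ at $f=1$, so it vanishes everywhere. Hence $rh\in\cm$ and $p(rh)=p$ for all $r\in\R$. By \eqref{eq:A}, $\la p,\Psi(1+rh)\ra$ is constant for small $r$. Its second derivative at $0$ is
\[
\sum_ip_i\Big(2\beta(i)h(i)^2+\int\Pi_i(dz)\,\e^{-|z|}\la z,h\ra^2\Big)=0 .
\]
If $h(i)\ne0$, then $\beta(i)=0$ and $|z|\le Cz(E\setminus\{i\})$ for $\Pi_i$-a.e.\ $z$. Thus $\int(1\wedge|z|)\,\Pi_i(dz)<\infty$, and $i\in B$.

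\medskip\noindent\emph{Step 3: large $\theta$.}
All the bounds below are for $\theta\to\infty$. By \eqref{eq:Psi}, the second derivatives of $\Psi$ and the off-diagonal entries of $\nabla\Psi$ are bounded on $[1,\infty)^E$. Differentiating \eqref{eq:B} in $\theta$ thus gives $H(k_\theta',\kappa)=O(\|\kappa\|)$ for $\kappa\in\ct$.

We have $k'_\theta\in\ct$. Write $k_\theta'=h_\theta+r_\theta$, with $h_\theta\in\ct\cap\cn$ and $r_\theta$ in a fixed complement of $\ct\cap\cn$ in $\ct$. The form $H$ is positive definite on this complement, and $H(r_\theta,r_\theta)=O(\|r_\theta\|)$. So $r_\theta=O(1)$. Therefore $h_\theta(i)=-\psi'(\theta)+O(1)$ for $i\in B$, and by Step 2
\[
0=\la p,h_\theta\ra=-\psi'(\theta)\sum_{i\in B}p_i+O(1).
\]
Since $\psi'(\theta)\to\infty$, the set $B$ is empty. Hence $H$ is positive definite and $k_\theta'=O(1)$.

The row sums of $\nabla\Psi(\theta)$ are the coordinates of $\psi'(\theta)+k'_\theta$. It follows that
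\[
\nabla\Psi(\theta)=\psi'(\theta)\,{\rm Id}+O(1).
\]
Take $\kappa=k_\theta$ in \eqref{eq:B} and use $\la p,k_\theta\ra=0$. We get $H(k_\theta,k_\theta)=O(\|k_\theta\|)$, so $k_\theta=O(1)$.

Finally, let $d\in\cm$. Taylor's formula now gives $\Psi(\theta+d)-\psi(\theta)=\psi'(\theta)d+O(1)$, and \eqref{eq:A} implies $\la p(d),d\ra=0$. The convex function $r\mapsto J(rd)$ thus has a minimum at $r=1$, and it takes the same value at $r=0$. It is constant on $[0,1]$, so $H(d,d)=0$ and $d=0$. We have shown that $\cm=\{0\}$. By \eqref{eq:inv}, $V_t\lambda=u(t,\lambda)$, and Theorem \ref{th:main} applies.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $\psi(\lambda)=b\lambda-\phi(\lambda)$, with $b\in\R$ and $\phi(\lambda)=\int(1-\e^{-\lambda\ell})\,\pi(d\ell)$. For $f=(f_0,f_1,f_2)$, set $\bar f=(f_1+f_2)/2$ and
\begin{align*}
\Psi(0,f)&=\psi(f_0)+f_0-\bar f,\\
\Psi(1,f)&=bf_1-\phi(\bar f)+f_1-2f_2,\\
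\Psi(2,f)&=bf_2-\phi(\bar f)+2f_2-f_1 .
\end{align*}
This has the form \eqref{eq:Psi}, because $\int(1\wedge\ell)\,\pi(d\ell)<\infty$. All types are accessible from $\delta_0$. It is not balanced, as $\Psi(1,\lambda)=\psi(\lambda)-\lambda$.

The average of the last two lines is $\psi(\bar f)$. So, if $f$ is positive and $f_0=\bar f$, then $V_tf(0)=\overline{V_tf}=u(t,f_0)$. The condition $f_0=\bar f$ is thus preserved by $V_t$, and also by the addition of constants. Iterating \eqref{eq:markov} shows that $X$ has the finite-dimensional marginals of a CB$(\psi)$ under $\P_{\delta_0}$.
\end{proof}

\section{Application: the reachable branching mechanisms}
\label{sec:range}

Recall that a function on $(0,\infty)$ is completely monotone if and only if it is the Laplace transform of a positive measure on $[0,\infty)$. This property is preserved under finite pointwise limits; see \cite[Chapter XIII]{feller}.

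\begin{theo}\label{th:range}
Let $\psi^0$ and $\psi$ be branching mechanisms. Let $Z^0$ and $Z$ be corresponding CB started from the same $x\in(0,\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] The function $g(\lambda)=(\psi^0(\lambda)-\psi(\lambda))/\lambda$ is completely monotone.
\item[(ii)] There is a cascade with $\psi_k=\psi^0$, and $\Phi_k$ independent of $k$, whose total mass is a CB$(\psi)$.
\item[(iii)] There is a coupling such that a.s.\ $Z^0_t\le Z_t$ for all $t$.
\item[(iv)] $Z^0_t$ is stochastically smaller than $Z_t$ along a sequence of times $t\downarrow0$.
\end{itemize}
\end{theo}

\begin{proof}
In (ii), $Y^0$ is a CB$(\psi^0)$ and $Y^0\le X$. Taking c\`adl\`ag versions gives (iii), which implies (iv).

Assume (iv). Along the given sequence,
\[
\frac{\E[\e^{-\lambda Z^0_t}]-\E[\e^{-\lambda Z_t}]}{t\lambda}=\frac1t\int_0^\infty\e^{-\lambda r}\big[\P(Z^0_t\le r)-\P(Z_t\le r)\big]\,dr
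\]
is completely monotone in $\lambda$. Its limit $x\e^{-\lambda x}g(\lambda)$ is therefore the Laplace transform of a positive measure. This measure does not charge $[0,x)$, because $g(\lambda)=O(\lambda)$ at infinity. Shifting it by $-x$ proves (i).

Assume (i), and write $g(\lambda)=\int\e^{-\lambda r}m(dr)$. Let $\bar\pi(r)=\pi((r,\infty))$, and define $\beta^0,\pi^0,\bar\pi^0$ from $\psi^0$ in the same way. From \eqref{eq:psi},
\[
\frac d{d\lambda}\frac{\psi(\lambda)}\lambda=\beta+\int_0^\infty r\e^{-\lambda r}\bar\pi(r)\,dr .
\]
Comparing the two resulting expressions for $-g'$, we get $\beta=\beta^0$ and
\[
m(dr)=\bar\alpha\,\delta_0(dr)+(\bar\pi(r)-\bar\pi^0(r))\,dr
\]
for some $\bar\alpha\ge0$. In particular $\bar\pi\ge\bar\pi^0$, by right-continuity, and $\int_0^1(\bar\pi-\bar\pi^0)\,dr<\infty$.

For $s>0$, let $\ell(s)=\inf\{r>0;\ \bar\pi(r)\le s\}$, and define $\ell^0(s)$ likewise. Then $\ell^0\le\ell$, and the images of Lebesgue measure under $\ell^0$ and $\ell$, restricted to $(0,\infty)$, are $\pi^0$ and $\pi$. Let $\Pi_k$ be the image of Lebesgue measure on $\{\ell>0\}$ under
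\[
s\longmapsto\ell^0(s)\delta_k+(\ell(s)-\ell^0(s))\delta_{k+1}.
\]
It satisfies the integrability condition of Section \ref{sec:prelim}, since $\int(1\wedge\ell(s)^2)\,ds<\infty$ and
\[
\int_0^\infty(\ell(s)\wedge1-\ell^0(s)\wedge1)\,ds=\int_0^1(\bar\pi-\bar\pi^0)\,dr<\infty .
\]
Take $\bar\alpha_k=\bar\alpha$ and $\beta(k)=\beta^0$, and choose the constant $\alpha(k)$ so that $\psi_k=\psi^0$. Then
\[
\Phi_k(\lambda,\lambda)=\bar\alpha\lambda+\int_0^\infty\big(\e^{-\lambda\ell^0(s)}-\e^{-\lambda\ell(s)}\big)\,ds=\lambda g(\lambda)=\psi^0(\lambda)-\psi(\lambda).
\]
This cascade is $\psi$-balanced and its rates $q_k$ are constant. Theorem \ref{th:main} gives (ii).
\end{proof}

\begin{rem}
This range is strictly larger than that of Corollary \ref{cor:ad}. For $\psi^0(\lambda)=\e^{-\lambda}-1$ and $\psi(\lambda)=\e^{-2\lambda}-1$, we have $g(\lambda)=\int_1^2\e^{-\lambda r}\,dr$. But $\psi^0-\psi$ is not monotone, so it is not an immigration mechanism.
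\end{rem}

\begin{thebibliography}{99}

\bibitem{ad} R. Abraham and J.-F. Delmas. Changing the branching mechanism of a continuous state branching process using immigration. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009). arXiv:math/0609518.

\bibitem{ad2} R. Abraham and J.-F. Delmas. A continuum-tree-valued Markov process. \emph{Ann. Probab.} 40 (2012).

\bibitem{adv} R. Abraham, J.-F. Delmas and G. Voisin. Pruning a L\'evy continuum random tree. \emph{Electron. J. Probab.} 15 (2010).

\bibitem{br} J. Bergenthum and L. R\"uschendorf. Comparison of semimartingales and L\'evy processes. \emph{Ann. Probab.} 35 (2007).

\bibitem{bd} H. Bi and J.-F. Delmas. A population model with non-neutral mutations using branching processes with immigration. arXiv:1307.6749.

\bibitem{cpu} M. E. Caballero, J. L. P\'erez Garmendia and G. Uribe Bravo. Affine processes on $\R_+^m\times\R^n$ and multiparameter time changes. arXiv:1501.03122.

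\bibitem{cl} L. Chaumont and C. Lamoureux. On conservativity of multitype continuous-state branching processes. arXiv:2610.23649.

\bibitem{cr} D. Criens. Monotone and convex stochastic orders for processes with independent increments. arXiv:1606.04993.

\bibitem{dgl} D. A. Dawson, L. G. Gorostiza and Z. Li. Non-local branching superprocesses and some related models. \emph{Acta Appl. Math.} 74 (2002).

\bibitem{dfs} D. Duffie, D. Filipovi\'c and W. Schachermayer. Affine processes and applications in finance. \emph{Ann. Appl. Probab.} 13 (2003).

\bibitem{ep} J. Engl\"ander and R. G. Pinsky. On the construction and support properties of measure-valued diffusions on $D\subseteq\R^d$ with spatially dependent branching. \emph{Ann. Probab.} 27 (1999).

\bibitem{feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{grey} D. R. Grey. Asymptotic behaviour of continuous time, continuous state-space branching processes. \emph{J. Appl. Probab.} 11 (1974).

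\bibitem{kw} K. Kawazu and S. Watanabe. Branching processes with immigration and related limit theorems. \emph{Theory Probab. Appl.} 16 (1971).

\bibitem{ks} J. G. Kemeny and J. L. Snell. \emph{Finite Markov Chains}. Van Nostrand, 1960.

\bibitem{kp} A. E. Kyprianou and S. Palau. Extinction properties of multi-type continuous-state branching processes. \emph{Stochastic Process. Appl.} 128 (2018).

\bibitem{li} Z. Li. \emph{Measure-Valued Branching Markov Processes}. Springer, 2011.

\bibitem{li14} Z. Li. Path-valued branching processes and nonlocal branching superprocesses. \emph{Ann. Probab.} 42 (2014).

\end{thebibliography}

\end{document}
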